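\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,tikz}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ipc}{\mathsf{IPC}}
\newcommand{\bipc}{\operatorname{\mathsf{bi-IPC}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lad}{\mathfrak{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\let\leq=\leqslant
\let\geq=\geqslant

\title{Derivability is Undecidable for Intermediate Logics with Axioms in Two Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every extension of the intuitionistic propositional calculus $\ipc$ by axioms in one variable is decidable, while axioms in three variables can produce an undecidable logic. In this paper we settle the remaining case of a question of Chagrov and Zakharyaschev: there is a formula $\varphi$ in two variables such that $\ipc+\varphi$ is undecidable. In fact, already the two-variable fragment of this logic is $\Sigma^0_1$-complete.

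We also prove that no algorithm determines, given a formula $\varphi$ in two variables, whether $\ipc+\varphi$ is decidable, or whether it has the finite model property. Both results come from a family of posets built on two Rieger--Nishimura ladders, along which a single pair of variables can be shifted independently.
\end{abstract}

\maketitle

\section{Introduction}

An \textit{intermediate logic} is a consistent set of formulas that contains the \textit{intuitionistic propositional calculus} $\ipc$ and is closed under modus ponens and substitution. The finitely axiomatizable ones are those of the form $\ipc+\varphi$, for a single additional axiom $\varphi$. Such a logic is decidable whenever it has the finite model property (FMP for short) \cite{Harrop}. However, Shehtman \cite{Shehtman78} showed that it can be undecidable, and Chagrov \cite{Chagrov} showed that there is no algorithm to recognize when it is decidable or has the FMP (see also \cite{CZ93,CZ}).

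It is natural to ask how many variables $\varphi$ must contain for these phenomena to occur. One is not enough. The formulas in one variable were classified by Rieger \cite{Rieger} and Nishimura \cite{Nishimura}, and Sobolev \cite{Sobolev} proved that each of them axiomatizes a logic with the FMP, hence a decidable one. With two variables, both the FMP and Kripke completeness can fail \cite{Shehtman77,Sobolev}. As for decidability, Shehtman's example uses seven variables, and Chagrov \cite{Chagrov} lowered this number to four.

Chagrov and Zakharyaschev \cite[Sec.~16.9]{CZ} left open whether two or three variables suffice. Bokov \cite{Bokov} constructed an undecidable calculus in three variables. His bound is optimal if the axioms of $\ipc$ are counted too, because $\ipc$ itself has no axiomatization in two variables. This argument does not apply to the additional axiom $\varphi$ and, to the best of our knowledge, the case of two variables has remained open.

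In this paper, we prove that there is a formula $\varphi(p,q)$ such that $\ipc+\varphi$ is undecidable, even when derivability is only asked of formulas in $p$ and $q$ (Theorem \ref{main}). Neither the axiom nor the formulas to be derived can be restricted to one variable (Remark \ref{sharp}). We also show that decidability and the FMP, which always hold for axioms in one variable, are undecidable properties of axioms in two variables (Theorem \ref{properties}).

Our plan resembles the one by which Martins and Moraschini \cite{MM} decide local tabularity for bi-intermediate logics of co-trees. They capture a rigid periodic family of posets, the combs, by subframe and Jankov formulas, and then determine which structure survives when only finitely many variables are available to color the points. We take analogous steps for a family of posets with two periodic directions, the \textit{double ladders} (Figure \ref{fig:double}). A formula $\theta$ of subframe type detects their rigid part, formulas of Jankov type name their points, and the colorings that refute $\theta$ can be listed completely (Proposition \ref{guard}). The second direction turns the outcome from decidability into undecidability. No theorem of \cite{MM} is needed in the proofs.

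Several other ingredients are classical. Substitutions that shift a ladder go back to Fine \cite{Fine} and Shehtman \cite{Shehtman77}. Ladders serve as coordinates in the undecidable calculi of Shehtman and Chagrov (see \cite[Sec.~16.5]{CZ}). The scheme behind Theorem \ref{properties}, and the device of guarding axioms by a formula that detects four maximal points, are due to Chagrov \cite{Chagrov}. Tilings were recently applied to intermediate logics by Almeida and Knudstorp \cite{AK} and by Pawlowski \cite{Pawlowski}, who proved that Medvedev's logic is undecidable.

The new point is that no variable is set aside to name the states of a machine, and none is reserved for a particular coordinate. The pair $p,q$ colors one ladder in the usual way and the other as its mirror image. This distinguishes the ladders well enough for a substitution in $p,q$ to shift them by different amounts, so the colorings that refute $\theta$ are arranged in a grid. Tiles are then encoded by relative positions in this grid.

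In more detail, with every tile set $T$ we associate a logic $L_T$ with finitely many axioms in $p,q$. Every tiling of the plane by $T$ gives a double ladder that validates $L_T$ (Proposition \ref{sound}). Conversely, every prime theory of $L_T$ that omits $\theta$ describes a tiling of the quadrant (Proposition \ref{complete}). The main theorems follow by combining these two facts.

\section{Preliminaries}

This section fixes our notation and states the known results that we use. Our general reference for intermediate logics is \cite{CZ}.

\subsection{Sets and posets}

We denote the set of nonnegative integers by $\omega$, and write $[i,j]$ for the set of integers $k$ with $i\leq k\leq j$. The coordinates of $w\in\ZZ^2$ are denoted by $w_1$ and $w_2$. In a poset, we say that $x$ \textit{sees} $y$ when $x\leq y$.

\subsection{Intermediate logics}

Formulas are built from variables using $\land,\lor,\to,\bot$. As usual, $\neg\chi$ abbreviates $\chi\to\bot$, and $\land,\lor$ bind stronger than $\to$. The empty conjunction is $\neg\bot$ and the empty disjunction is $\bot$. We write $\ipc+\varphi$ for the least set that contains $\ipc\cup\{\varphi\}$ and is closed under modus ponens and substitution. If $\rho$ and $\sigma$ are substitutions, then $\rho\sigma$ applies $\sigma$ first and $\rho$ second.

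A \textit{prime theory} of a logic $L$ is a set of formulas $\Gamma\supseteq L$ that omits $\bot$, is closed under modus ponens, and contains $\chi$ or $\xi$ whenever it contains $\chi\lor\xi$. Every formula outside $L$ is omitted by some prime theory of $L$. Moreover, the relation
\[
\chi\equiv_\Gamma\xi \iff (\chi\leftrightarrow\xi)\in\Gamma
\]
is compatible with the connectives.

\begin{Theorem}[\cite{McKay,Harrop}]\label{mckay}
If $\lor$ does not occur in $\varphi$, then $\ipc+\varphi$ has the FMP and is decidable.
\end{Theorem}

\subsection{Kripke semantics and colorings}

A poset \textit{validates} a formula if every point satisfies it under every assignment of upsets to the variables. The formulas validated by a nonempty poset form an intermediate logic. A logic $L$ has the \textit{FMP} if every formula outside $L$ is refuted in a finite poset that validates $L$. In a poset validating $L$, the formulas satisfied at a given point form a prime theory of $L$.

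A \textit{witness} for $\chi\to\xi$ is a point that satisfies $\chi$ and refutes $\xi$. Thus, a point refutes an implication iff it sees a witness for it.

We fix two variables $p$ and $q$. A \textit{coloring} of a poset is an assignment of upsets to $p$ and $q$. Let $c$ be a coloring and $\sigma$ a substitution that maps $p$ and $q$ to formulas in $p,q$. We denote by $c^\sigma$ the coloring that assigns to $p$ and $q$ the truth sets of $\sigma p$ and $\sigma q$ under $c$. A point satisfies a formula $\chi(p,q)$ under $c^\sigma$ iff it satisfies $\sigma\chi$ under $c$.

\subsection{Tilings}

A \textit{tile set} is a finite nonempty set $T$ equipped with two relations $H,V\subseteq T^2$. A \textit{tiling} of $D\in\{\omega^2,\ZZ^2\}$ by $T$ is a map $f\colon D\to T$ such that
\[
\big(f(x,y),f(x+1,y)\big)\in H \quad\text{and}\quad \big(f(x,y),f(x,y+1)\big)\in V
\]
for all $(x,y)\in D$. By compactness, $T$ tiles $\omega^2$ iff it tiles $\ZZ^2$. A nonempty word $t_0\dots t_n$ over $T$ \textit{begins} the tiling $f$ if $f(x,0)=t_x$ for all $x\leq n$.

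\begin{Theorem}[\cite{Berger}]\label{berger}
It is undecidable whether a given tile set tiles $\ZZ^2$.
\end{Theorem}

The next lemma is a version of the classical completion problem (cf.\ \cite{Robinson}). We recall the argument, since we need this exact form.

\begin{Lemma}\label{universal}
There are a tile set $U$, a $\Sigma^0_1$-complete set $K\subseteq\omega$, and a computable sequence $(\pi_n)_{n\in\omega}$ of words over $U$ such that:
\begin{enumerate}[\normalfont(i)]
\item if $n\in K$, then $\pi_n$ begins no tiling of $\omega^2$;
\item if $n\notin K$, then $\pi_n$ begins a tiling of $\ZZ^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take a deterministic Turing machine that stays on a one-sided tape and whose halting set $K$ is $\Sigma^0_1$-complete. Write its configurations as infinite words preceded by an end marker $\triangleright$, with the state attached to the scanned symbol. In initial configurations only, write the blanks after the input as $\#$. The content of a cell after one step is a function $F(l,c,r)$ of the contents of that cell and its two neighbors. We leave $F$ undefined when $c$ carries a halting state.

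The tiles are the triples $(l,c,r)$ in which $c=\#$ implies $r=\#$. Put the pair $\big((l,c,r),(l',c',r')\big)$ in $H$ when $l'=c$ and $c'=r$. Put it in $V$ when $c'=F(l,c,r)$ and, moreover, $l=\triangleright$ implies $l'=\triangleright$. Let $\pi_n$ list the triples of the initial configuration on input $n$, up to the first one with $c=\#$. In a tiling of $\omega^2$ that begins with $\pi_n$, row $y$ must describe the configuration at time $y$. Hence such a tiling exists iff $n\notin K$.

Finally, add a tile $*$, and add all pairs $(*,t)$, including $(*,*)$, to $H$ and $V$. The new tile cannot occur in a tiling of $\omega^2$ that begins with $\pi_n$. On the other hand, every tiling of $\omega^2$ extends to $\ZZ^2$ by placing $*$ everywhere else.
\end{proof}

\section{An Undecidable Axiom in Two Variables}

This section is devoted to the following two theorems.

\begin{Theorem}\label{main}
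There is a formula $\varphi(p,q)$ such that the set of formulas in $p,q$ that belong to $\ipc+\varphi$ is $\Sigma^0_1$-complete. In particular, $\ipc+\varphi$ is undecidable.
\end{Theorem}

\begin{Theorem}\label{properties}
There are a formula $\theta(p,q)$ and a computable map $T\mapsto\varphi_T$, from tile sets to formulas in $p,q$, such that:
\begin{enumerate}[\normalfont(i)]
\item if $T$ does not tile $\ZZ^2$, then $\ipc+\varphi_T=\ipc+\theta$, and this logic is decidable and has the FMP;
\item if $T$ tiles $\ZZ^2$, then $\ipc+\varphi_T$ omits $\theta$, is undecidable, and lacks the FMP.
\end{enumerate}
Consequently, each of the following problems is undecidable: given a formula $\varphi(p,q)$, determine whether $\ipc+\varphi$ is decidable; whether it has the FMP; whether it contains $\theta$.
\end{Theorem}

The proof proceeds as follows. We first study the colorings of one ladder (Lemmas \ref{standard} and \ref{rigid}), and use them to describe the colorings of a double ladder that refute $\theta$ (Propositions \ref{guard} and \ref{truth}). We then introduce the logics $L_T$ and relate their models to tilings in both directions (Propositions \ref{sound} and \ref{complete}). Lastly, we determine when $L_T$ has the FMP (Proposition \ref{fmp}).

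\subsection{The Colorings of the Ladder}

\begin{Definition}
The \textit{ladder} $\Lad$ is the poset with a greatest element $e$ and further points $\ell_0,\ell_1,\dots$, where $\ell_i<\ell_j$ iff $i\geq j+2$ (see Figure \ref{fig:ladder}). For $u\in\omega$, a coloring of $\Lad$ is \textit{$u$-standard} if:
\begin{enumerate}[\textbullet]
\item $e$ and the points $\ell_i$ with $i<u$ satisfy both $p$ and $q$;
\item $\ell_u$ satisfies $p$ but not $q$, and $\ell_{u+1}$ satisfies $q$ but not $p$;
\item the points $\ell_i$ with $i\geq u+2$ satisfy neither.
\end{enumerate}
It is \textit{$u$-mirrored} if it becomes $u$-standard when $p$ and $q$ are interchanged.
\end{Definition}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.8,pt/.style={circle,fill=black,inner sep=1.5pt}]
\node[pt,label=above:$e$] (e) at (1,4) {};
\node[pt,label=left:$\ell_0$] (l0) at (0,3) {};
\node[pt,label=right:$\ell_1$] (l1) at (2,3) {};
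\node[pt,label=left:$\ell_2$] (l2) at (0,2) {};
\node[pt,label=right:$\ell_3$] (l3) at (2,2) {};
\node[pt,label=left:$\ell_4$] (l4) at (0,1) {};
\node[pt,label=right:$\ell_5$] (l5) at (2,1) {};
\node[pt,label=left:$\ell_6$] (l6) at (0,0) {};
\node[pt,label=right:$\ell_7$] (l7) at (2,0) {};
\draw (l6)--(l4)--(l2)--(l0)--(e)--(l1)--(l3)--(l5)--(l7);
\draw (l3)--(l0) (l4)--(l1) (l5)--(l2) (l6)--(l3) (l7)--(l4);
\draw[dotted] (l6)--(0,-0.7) (l7)--(2,-0.7);
\end{tikzpicture}
\caption{The ladder $\Lad$.}
\label{fig:ladder}
\end{figure}

We name the points of $\Lad$ by a two-variable version of the Rieger--Nishimura formulas:
\[
\alpha_0\coloneqq p\to q,\qquad \alpha_1\coloneqq q\to p,\qquad \alpha_2\coloneqq\alpha_1\to p,\qquad \alpha_{k+3}\coloneqq\alpha_{k+2}\to\alpha_k\lor\alpha_{k+1}.
\]
The formula $\beta_k$ is obtained from $\alpha_k$ by interchanging $p$ and $q$. Hence, each result about the $\alpha_k$ has a mirror version about the $\beta_k$. For a point $x$ of a colored poset, we set
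\[
R(x)\coloneqq\{k\in\omega : x\text{ refutes }\alpha_k\}.
\]
Notice that $x$ is a witness for $\alpha_k$, where $k\geq3$, iff
\begin{equation}\label{witness}
k-1\notin R(x)\quad\text{and}\quad k-2,\,k-3\in R(x).
\end{equation}

\begin{Lemma}\label{basic}
The following conditions hold:
\begin{enumerate}[\normalfont(i)]
\item if $j\geq1$ and $k\geq j+2$, then $\alpha_j\to\alpha_k\in\ipc$;
\item if $x$ is a point of a colored poset and $R(y)\subseteq[0,4]$ for all $y>x$, then $R(x)\subseteq[0,6]$;
\item if $x$ is a maximal point of a colored poset, then $R(x)\subseteq[0,4]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The formula $\alpha_j$ is a disjunct of the consequents of $\alpha_{j+2}$ and $\alpha_{j+3}$, and every integer greater than $1$ is a sum of twos and threes.

(ii) \& (iii) It suffices to show that if $n\geq2$ and $R(y)\subseteq[0,n]$ for all $y>x$, then $R(x)\subseteq[0,n+2]$. Under this assumption, $x$ itself is a witness for every $\alpha_k$ such that $n<k\in R(x)$. Suppose that $n+3\leq k\in R(x)$. By (\ref{witness}), both $k-2$ and $k-3$ belong to $R(x)$. Since $k-2>n$, we can also apply (\ref{witness}) to $k-2$. This yields $k-3\notin R(x)$, a contradiction.
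\end{proof}

\begin{Lemma}\label{standard}
Under the $u$-standard coloring of $\Lad$, a point refutes $\alpha_k$ iff it sees $\ell_{u+k}$. Under the $u$-mirrored coloring, $R(x)\subseteq\{0,1,3\}$ for every point $x$.
\end{Lemma}

\begin{proof}
For the first statement, we show by induction on $k$ that $\ell_{u+k}$ is the only witness for $\alpha_k$. This is immediate for $k\leq1$. A witness for $\alpha_2$ is a point that refutes $p$ and does not see $\ell_{u+1}$, and the only such point is $\ell_{u+2}$. A witness for $\alpha_{k+3}$ is a point that sees $\ell_{u+k}$ and $\ell_{u+k+1}$ but not $\ell_{u+k+2}$, and the only such point is $\ell_{u+k+3}$.

Under the $u$-mirrored coloring, every point that refutes $p$ sees $\ell_u$, which is a witness for $\alpha_1$. Therefore, $\alpha_2$ has no witness. By Lemma \ref{basic}.(i), the formulas $\alpha_k$ with $k\geq4$ also hold everywhere.
\end{proof}

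The first three formulas already determine the coloring up to a shift.

\begin{Lemma}\label{rigid}
If each of $\alpha_0,\alpha_1,\alpha_2$ is refuted at some point of $\Lad$, then the coloring is $u$-standard for some $u\in\omega$.
\end{Lemma}

\begin{proof}
Let $y_0,y_1,y_2$ be witnesses for $\alpha_0,\alpha_1,\alpha_2$, respectively. Then $y_0$ satisfies $p$ but not $q$, and $y_1$ satisfies $q$ but not $p$. The point $y_2$ satisfies $q\to p$ and refutes $p$, so it also refutes $q$. By persistence, $y_0$ and $y_1$ are incomparable, neither of them sees $y_2$, and $y_2$ does not see $y_1$.

Thus, $y_0$ and $y_2$ are two distinct points incomparable with $y_1$. In $\Lad$, only $\ell_{i-1}$ and $\ell_{i+1}$ can be incomparable with $\ell_i$, and $e$ is comparable with every point. It follows that $y_1=\ell_{u+1}$ and $\{y_0,y_2\}=\{\ell_u,\ell_{u+2}\}$ for some $u$. As $y_0$ does not see $y_2$, we have $y_0=\ell_u$ and $y_2=\ell_{u+2}$.

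Now, $e$ and the points $\ell_i$ with $i<u$ lie above both $y_1$ and $y_2$. Hence they satisfy $q$ and $q\to p$, and so also $p$. The points $\ell_i$ with $i\geq u+3$ lie below both $y_0$ and $y_1$, so they refute $q$ and $p$.
\end{proof}

\subsection{The Colorings of the Double Ladders}

\begin{Definition}
Let $S\subseteq\omega^2$. The \textit{double ladder} $\X_S$ (see Figure \ref{fig:double}) is the poset consisting of:
\begin{enumerate}[\textbullet]
\item four maximal points $e_0,e_1,e_2,e_3$;
\item two copies $A=\{e_0,a_0,a_1,\dots\}$ and $B=\{e_0,b_0,b_1,\dots\}$ of $\Lad$, which share only their greatest element $e_0$;
\item for each $(i,j)\in S$, a point $d_{(i,j)}$ below $a_i$ and $b_j$;
\item a point $c_A$ below $A\cup\{e_1\}$, and a point $c_B$ below $B\cup\{e_2,e_3\}$;
\item a least point $r$.
\end{enumerate}
Its order is the least partial order that satisfies these requirements.
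\end{Definition}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.85,pt/.style={circle,fill=black,inner sep=1.5pt}]
\node[pt,label=above:$e_0$] (e0) at (0,4) {};
\node[pt,label=above:$e_1$] (e1) at (-3.4,4) {};
\node[pt,label=above:$e_2$] (e2) at (3,4) {};
\node[pt,label=above:$e_3$] (e3) at (4.2,4) {};
\node[pt,label=left:$a_i$] (a) at (-1.2,2.5) {};
\node[pt,label=right:$b_j$] (b) at (1.2,2.1) {};
\node[pt,label=above:{$d_{(i,j)}$},label distance=6pt] (d) at (0,1) {};
\node[pt,label=left:$c_A$] (ca) at (-2.2,0.2) {};
\node[pt,label=right:$c_B$] (cb) at (2.2,0.2) {};
\node[pt,label=below:$r$] (r) at (0,-0.8) {};
\node at (-1.6,3.3) {$A$};
\node at (1.6,3.3) {$B$};
\draw (-1.2,3.3)--(e0)--(1.2,3.3);
\draw[dashed,thick] (-1.2,3.3)--(-1.2,1) (1.2,3.3)--(1.2,1);
\draw (a)--(d)--(b);
\draw (e1)--(ca)--(-1.2,1) (1.2,1)--(cb)--(e2) (cb)--(e3);
\draw (ca)--(r)--(cb) (r)--(d);
\end{tikzpicture}
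\caption{The double ladder $\X_S$. Each dashed line stands for a ladder.}
\label{fig:double}
\end{figure}

Set $\kappa_0\coloneqq p\land q$, $\kappa_1\coloneqq\neg p\land\neg q$, $\kappa_2\coloneqq p\land\neg q$, and $\kappa_3\coloneqq\neg p\land q$. A maximal point satisfies exactly one $\kappa_i$, and we call $i$ its \textit{color}. Every point of $\X_S$ sees a maximal point. Therefore, a point satisfies $\neg\kappa_i$ iff it sees no maximal point of color $i$, and it satisfies $\neg\neg\kappa_0$ iff all the maximal points that it sees have color $0$.

\begin{Definition}
Let $w\in\omega^2$. A coloring of $\X_S$ is \textit{$w$-regular} if it is $w_1$-standard on $A$, it is $w_2$-mirrored on $B$, the point $e_1$ has color $1$, and the points $e_2,e_3$ have colors $2,3$ in some order. A coloring is \textit{regular} if it is $w$-regular for some $w$.
\end{Definition}

For every $w$ there is a $w$-regular coloring, as we may make $p$ and $q$ false at all the remaining points. The regular colorings are detected by the formula $\theta\coloneqq\theta_A\lor\theta_B$, where
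\begin{align*}
\theta_A&\coloneqq\neg\kappa_2\land\neg\kappa_3\to\neg\kappa_1\lor\bigvee_{k\leq2}(\neg\neg\kappa_0\to\alpha_k),\\
\theta_B&\coloneqq\neg\kappa_1\to\neg\kappa_2\lor\neg\kappa_3\lor\bigvee_{k\leq2}(\neg\neg\kappa_0\to\beta_k).
\end{align*}

\begin{Proposition}\label{guard}
Under a coloring of $\X_S$, a point $x$ refutes $\theta$ iff the coloring is regular and $x=r$.
\end{Proposition}

\begin{proof}
Suppose that the coloring is regular. Then the points of $A\cup B$ satisfy $\neg\neg\kappa_0$. It follows from Lemma \ref{standard} and its mirror version that $c_A$ is a witness for $\theta_A$ and $c_B$ is a witness for $\theta_B$. Thus, $r$ refutes $\theta$.

Conversely, suppose that $x$ sees a witness $x_A$ for $\theta_A$ and a witness $x_B$ for $\theta_B$. The colors of the maximal points seen by $x_A$ are exactly $0$ and $1$, and the colors of those seen by $x_B$ are exactly $0$, $2$, and $3$. As $\X_S$ has four maximal points, each color occurs on precisely one of them. Hence $x_A$, $x_B$, and $x$ see exactly two, three, and four maximal points, respectively. This forces $x_A=c_A$, $x_B=c_B$, and $x=r$.

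The only maximal point seen by both $c_A$ and $c_B$ is $e_0$, so $e_0$ has color $0$. Consequently, $e_1$ has color $1$, and $e_2,e_3$ have colors $2,3$ in some order. The points above $c_A$ that satisfy $\neg\neg\kappa_0$ are then those of $A$. Therefore, each of $\alpha_0,\alpha_1,\alpha_2$ is refuted in $A$. By Lemma \ref{rigid}, the coloring is $w_1$-standard on $A$ for some $w_1$. Similarly, each of $\beta_0,\beta_1,\beta_2$ is refuted in $B$, so the coloring is $w_2$-mirrored on $B$ for some $w_2$.
\end{proof}

The first few $\alpha_k$ do not distinguish the two ladders. However, this interference disappears from $k=7$ on.

\begin{Proposition}\label{truth}
Let $k\geq7$. Under a $w$-regular coloring of $\X_S$, a point refutes $\alpha_k$ iff it sees $a_{w_1+k}$, and it refutes $\beta_k$ iff it sees $b_{w_2+k}$.
\end{Proposition}

\begin{proof}
We prove the statement for $\alpha_k$. For $\beta_k$, interchange $p$ with $q$, $A$ with $B$, and $c_A$ with $c_B$ in the argument.

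Lemma \ref{standard} settles the points of $A\cup B$, and Lemma \ref{basic}.(iii) settles $e_1,e_2,e_3$. These lemmas also give $R(y)\subseteq[0,4]$ for all $y>c_B$. So $c_B$ satisfies $\alpha_k$ by Lemma \ref{basic}.(ii), as required. The points $c_A$ and $r$ see $a_{w_1+k}$ and refute $\alpha_k$ by persistence.

It remains to consider $d\coloneqq d_{(i,j)}$. Let $h\coloneqq i-w_1$, which may be negative. If $h\leq4$, then $R(y)\subseteq[0,4]$ for all $y>d$, by Lemma \ref{standard}. In this case $d$ satisfies $\alpha_k$ by Lemma \ref{basic}.(ii), and it does not see $a_{w_1+k}$.

Now suppose that $h\geq5$. By Lemma \ref{standard},
\[
C\coloneqq R(a_i)=[0,h-2]\cup\{h\},
\]
and it suffices to show that $R(d)=C$. Clearly $C\subseteq R(d)$. Since $\{0,1,3\}\subseteq C$, we also have $R(y)\subseteq C$ for all $y>d$. Assume that $R(d)\smallsetminus C$ has a least element $n$. Then $n\geq4$, and $d$ is a witness for $\alpha_n$. By (\ref{witness}) and the minimality of $n$, we have $n-1\notin C$ and $n-2,\,n-3\in C$. As $n-2$ and $n-3$ are consecutive, it follows that $n\leq h$. Together with $n\notin C$, this gives $n=h-1$. But then $n-1=h-2\in C$, a contradiction.
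\end{proof}

We can now move from one regular coloring to another, and read off the set $S$. For $g\in\omega^2$ with $g_1,g_2\geq7$, let $\sigma_g$ be the substitution given by
\begin{align*}
\sigma_g\,p&\coloneqq\alpha_{g_1+1}\land\alpha_{g_1+2}\land\beta_{g_2}\land\neg\neg p,\\
\sigma_g\,q&\coloneqq\alpha_{g_1}\land\beta_{g_2+1}\land\beta_{g_2+2}\land\neg\neg q.
\end{align*}
For $z\in\omega^2$ with $z_1,z_2\geq8$, set
\[
\tau_z\coloneqq\alpha_{z_1-1}\land\beta_{z_2-1}\to\alpha_{z_1}\lor\beta_{z_2}.
\]

\begin{Corollary}\label{shift}
If $c$ is a $w$-regular coloring of $\X_S$, then:
\begin{enumerate}[\normalfont(i)]
\item the coloring $c^{\sigma_g}$ is $(w+g)$-regular;
\item under $c$, the point $r$ refutes $\tau_z$ iff $w+z\in S$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) Let $u\coloneqq w_1+g_1$. The points of $A$ satisfy $\neg\neg p$, $\neg\neg q$, and every $\beta_k$ with $k\geq7$. By Proposition \ref{truth}, such a point refutes $\sigma_gp$ iff it sees $a_{u+1}$ or $a_{u+2}$, and it refutes $\sigma_gq$ iff it sees $a_u$. This is the $u$-standard coloring. Symmetrically, $c^{\sigma_g}$ is $(w_2+g_2)$-mirrored on $B$. Lastly, the maximal points satisfy all $\alpha_k$ and $\beta_k$ with $k\geq7$, so they keep their colors.

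(ii) Let $(i,j)\coloneqq w+z$. By Proposition \ref{truth}, a witness for $\tau_z$ is a point that sees $a_i$ and $b_j$, but sees neither $a_{i-1}$ nor $b_{j-1}$. Such a point must be of the form $d_{(i',j')}$. Moreover, $a_{i'}$ sees $a_i$ and not $a_{i-1}$ iff $i'=i$, and likewise for $j'$. Hence a witness exists iff $(i,j)\in S$.
\end{proof}

\subsection{The Validity of the Axioms}

Fix a tile set $T=\{1,\dots,m\}$, with relations $H$ and $V$. We set
\[
N\coloneqq m+7,\qquad g_H\coloneqq(2N,N),\qquad g_V\coloneqq(N,2N),\qquad G\coloneqq[N,4N]^2,\qquad o\coloneqq(8,8).
\]
The vectors $g_H,g_V\in G$ will serve as the horizontal and vertical steps of a tiling. We cannot use steps parallel to the axes, because $\sigma_g$ has to shift both ladders.

\begin{Definition}\label{correct}
Let $S\subseteq\omega^2$ and $w\in\omega^2$. We say that $S$ \textit{displays} the tile $t$ at $w$ if both $w+o$ and $w+o+(t,1)$ belong to $S$. The set $S$ is \textit{correct} at $w$ if:
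\begin{enumerate}[\normalfont(i)]
\item it displays a tile at $w+g$, for some $g\in G$;
\item it displays at most one tile at $w$;
\item whenever it displays $t$ at $w$, it displays tiles $t'$ at $w+g_H$ and $t''$ at $w+g_V$ such that $(t,t')\in H$ and $(t,t'')\in V$.
\end{enumerate}
\end{Definition}

Let $W\coloneqq[8,4N+m+8]^2$, and call a set $P\subseteq W$ \textit{forbidden} if it is not correct at $(0,0)$. Correctness at $w$ only involves points of $w+W$. Therefore,
\begin{equation}\label{local}
S\text{ is correct at }w\iff\{z\in W : w+z\in S\}\text{ is not forbidden}.
\end{equation}

\begin{Definition}
The logic $L_T$ is the extension of $\ipc$ by the following axioms, where $g$ ranges over $G$ and $P$ ranges over the forbidden sets:
\begin{align}
&\sigma_g\theta\to\theta,\tag{A1}\label{A1}\\
&\theta\lor\bigwedge_{k=7}^{9}\big((\sigma_g\alpha_k\leftrightarrow\alpha_{k+g_1})\land(\sigma_g\beta_k\leftrightarrow\beta_{k+g_2})\big),\tag{A2}\label{A2}\\
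&\bigwedge_{z\in W\smallsetminus P}\tau_z\to\theta\lor\bigvee_{z\in P}\tau_z.\tag{A3}\label{A3}
\end{align}
\end{Definition}

There are finitely many of these axioms, they contain only the variables $p$ and $q$, and they can be computed from $T$. Moreover, each of them is implied by $\theta$ in $\ipc$.

Given a tiling $f$ of $\ZZ^2$ by $T$, let $S_f$ consist of those points of $\omega^2$ that have one of the forms
\[
o+xg_H+yg_V\qquad\text{or}\qquad o+xg_H+yg_V+(f(x,y),1),
\]
where $(x,y)\in\ZZ^2$.

\begin{Lemma}\label{encoding}
Let $w\in\omega^2$. The set $S_f$ displays $t$ at $w$ iff $w=xg_H+yg_V$ and $t=f(x,y)$ for some $(x,y)\in\ZZ^2$. Furthermore, $S_f$ is correct at $w$.
\end{Lemma}

\begin{proof}
The implication from right to left is clear. For the converse, suppose that $S_f$ displays $t$ at $w$. The second coordinate of a point of the first form is congruent to $8$ modulo $N$, and that of a point of the second form is congruent to $9$. As $N>2$, the point $w+o$ must be of the first form, and $w+o+(t,1)$ of the second. Thus $w$ belongs to the lattice $M\coloneqq\ZZ g_H+\ZZ g_V$, and
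\[
w+(t,1)=xg_H+yg_V+(f(x,y),1)
\]
for some $(x,y)$. Since $M\subseteq N\ZZ^2$, the number $t-f(x,y)$ is divisible by $N$. As $N>m$, we obtain $t=f(x,y)$ and $w=xg_H+yg_V$.

Conditions (ii) and (iii) of Definition \ref{correct} now follow, because $g_H$ and $g_V$ are linearly independent and $f$ is a tiling. For condition (i), note that $M$ contains $2g_H-g_V=(3N,0)$ and $2g_V-g_H=(0,3N)$. Since $G$ contains a representative of every class modulo $3N\ZZ^2$, there is $g\in G$ with $w+g\in M$.
\end{proof}

\begin{Proposition}\label{sound}
If $f$ is a tiling of $\ZZ^2$ by $T$, then $\X_{S_f}$ validates $L_T$.
\end{Proposition}

\begin{proof}
Fix a coloring $c$. If $c$ is not regular, then $\theta$ holds everywhere by Proposition \ref{guard}, and hence so do all the axioms. We may therefore assume that $c$ is $w$-regular. Then $r$ is the only point that refutes $\theta$. In particular, $r$ is the only possible witness for (\ref{A1}) or (\ref{A3}).

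By Corollary \ref{shift}.(i), the coloring $c^{\sigma_g}$ is $(w+g)$-regular. So $r$ refutes $\sigma_g\theta$ under $c$, by Proposition \ref{guard}. Thus, (\ref{A1}) has no witness.

Next, let $k\geq7$ and apply Proposition \ref{truth} to both $c^{\sigma_g}$ and $c$. It shows that each of $\sigma_g\alpha_k$ and $\alpha_{k+g_1}$ is refuted exactly at the points that see $a_{w_1+g_1+k}$. The same argument applies to $\sigma_g\beta_k$ and $\beta_{k+g_2}$. Hence (\ref{A2}) holds everywhere.

Finally, suppose that $r$ is a witness for the instance of (\ref{A3}) given by a forbidden set $P$. By Corollary \ref{shift}.(ii), we have $P=\{z\in W : w+z\in S_f\}$. In view of (\ref{local}), this contradicts Lemma \ref{encoding}.
\end{proof}

\subsection{The Prime Theories of $L_T$}

Throughout this subsection, $\Gamma$ is a prime theory of $L_T$ that omits $\theta$. We associate with it the set
\[
S_\Gamma\coloneqq\{z\in\omega^2 : z_1,z_2\geq8\text{ and }\tau_z\notin\Gamma\}.
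\]
We denote by $G^*$ the set of finite sums of elements of $G$, including the empty sum $(0,0)$.

\begin{Lemma}\label{reach}
For every $w\in G^*$ there is a substitution $\rho$ such that $\rho\theta\notin\Gamma$ and, for all $k\geq7$,
\[
\rho\alpha_k\equiv_\Gamma\alpha_{k+w_1}\qquad\text{and}\qquad\rho\beta_k\equiv_\Gamma\beta_{k+w_2}.
\]
\end{Lemma}

\begin{proof}
For $w=(0,0)$, take the identity. We now suppose that $\rho$ works for $w$ and that $g\in G$, and show that $\rho\sigma_g$ works for $w+g$. Recall that $\Gamma$ contains every substitution instance of the axioms.

By applying $\rho$ to (\ref{A1}), we get $(\rho\sigma_g\theta\to\rho\theta)\in\Gamma$. Hence $\rho\sigma_g\theta\notin\Gamma$. Next, apply $\rho$ to (\ref{A2}). As $\Gamma$ is prime and omits $\rho\theta$, it contains the second disjunct. Therefore, for $k\in\{7,8,9\}$,
\[
\rho\sigma_g\alpha_k\equiv_\Gamma\rho\alpha_{k+g_1}\equiv_\Gamma\alpha_{k+g_1+w_1}.
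\]
The sequences $(\rho\sigma_g\alpha_k)_k$ and $(\alpha_{k+g_1+w_1})_k$ both obey the recursion $\chi_{k+3}=\chi_{k+2}\to\chi_k\lor\chi_{k+1}$. By induction, they agree modulo $\Gamma$ for all $k\geq7$. The argument for the $\beta_k$ is the same.
\end{proof}

\begin{Proposition}\label{complete}
The set $S_\Gamma$ displays a tile at some point of $G^*$. Moreover, if it displays a tile at $w\in G^*$, then it displays exactly one tile $f(x,y)$ at $w+xg_H+yg_V$ for each $(x,y)\in\omega^2$, and $f$ is a tiling of $\omega^2$ by $T$.
\end{Proposition}

\begin{proof}
We first show that $S_\Gamma$ is correct at every $w\in G^*$. Let $\rho$ be the substitution given by Lemma \ref{reach}. Then $\rho\tau_z\equiv_\Gamma\tau_{w+z}$ for all $z\in W$, so
\[
P\coloneqq\{z\in W : w+z\in S_\Gamma\}=\{z\in W : \rho\tau_z\notin\Gamma\}.
\]
Suppose that $P$ is forbidden, and apply $\rho$ to the corresponding instance of (\ref{A3}). The antecedent of the resulting formula belongs to $\Gamma$, while no disjunct of its consequent does. This is impossible in a prime theory. By (\ref{local}), the set $S_\Gamma$ is correct at $w$.

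The first statement now follows from condition (i) of Definition \ref{correct}, applied at $(0,0)$. For the second, note that all the points $w+xg_H+yg_V$ with $(x,y)\in\omega^2$ lie in $G^*$. By condition (iii) and induction on $x+y$, a tile is displayed at each of them. It is unique by condition (ii). Thus $f$ is well defined, and it is a tiling by condition (iii).
\end{proof}

With a word $\pi=t_0\dots t_n$ over $T$, we associate the two-variable formula
\[
\psi_\pi\coloneqq\theta\lor\bigvee_{x\leq n}\big(\tau_{o+xg_H}\lor\tau_{o+xg_H+(t_x,1)}\big).
\]

\begin{Corollary}\label{words}
The following conditions hold:
\begin{enumerate}[\normalfont(i)]
\item if $\pi$ begins a tiling $f$ of $\ZZ^2$, then $\X_{S_f}$ refutes $\psi_\pi$, and so $\psi_\pi\notin L_T$;
\item if $\pi$ begins no tiling of $\omega^2$, then $\psi_\pi\in L_T$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) Take a $(0,0)$-regular coloring of $\X_{S_f}$. By Proposition \ref{guard} and Corollary \ref{shift}.(ii), the point $r$ refutes every disjunct of $\psi_\pi$. Now apply Proposition \ref{sound}.

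(ii) Suppose that $\psi_\pi\notin L_T$, and let $\Gamma$ be a prime theory of $L_T$ that omits it. Then $\Gamma$ omits $\theta$, and $S_\Gamma$ displays $t_x$ at $xg_H$ for each $x\leq n$. Proposition \ref{complete}, applied with $w=(0,0)$, yields a tiling of $\omega^2$ that begins with $\pi$.
\end{proof}

\subsection{The Finite Model Property}

\begin{Lemma}\label{theta}
The logic $\ipc+\theta$ has the FMP and is decidable.
\end{Lemma}

\begin{proof}
The connective $\lor$ occurs in $\theta$ only in three places: between $\theta_A$ and $\theta_B$, and in the consequents of these two formulas. Replace each of the three disjunctions $\chi_1\lor\dots\lor\chi_n$ by
\[
(\chi_1\to s)\land\dots\land(\chi_n\to s)\to s,
\]
using a different new variable $s$ each time, and call the result $\theta'$. Each disjunction implies its replacement and occurs positively in $\theta$, so $\theta\to\theta'\in\ipc$. Conversely, if we substitute for each new variable the disjunction of $\theta$ for which it was introduced, then $\theta'$ becomes equivalent to $\theta$. Thus $\ipc+\theta=\ipc+\theta'$, and Theorem \ref{mckay} applies.
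\end{proof}

\begin{Proposition}\label{fmp}
If $T$ does not tile $\ZZ^2$, then $L_T=\ipc+\theta$. If $T$ tiles $\ZZ^2$, then $L_T$ omits $\theta$ and lacks the FMP.
\end{Proposition}

\begin{proof}
Suppose that $T$ does not tile $\ZZ^2$. Then it does not tile $\omega^2$ either. By Proposition \ref{complete}, no prime theory of $L_T$ omits $\theta$, whence $\theta\in L_T$. As $\theta$ implies all the axioms of $L_T$, we conclude that $L_T=\ipc+\theta$.

Now suppose that $T$ tiles $\ZZ^2$. Then $\theta\notin L_T$, by Propositions \ref{guard} and \ref{sound}. It remains to show that every poset that validates $L_T$ and refutes $\theta$ is infinite. Let $\Gamma$ be the set of formulas satisfied at a point that refutes $\theta$. By Proposition \ref{complete}, the first coordinates of the elements of $S_\Gamma$ form an infinite set $I$.

For each $i\in I$, there is a witness $y_i$ for some $\tau_z$ with $z_1=i$. This point satisfies $\alpha_{i-1}$ and refutes $\alpha_i$. If $i<i'$ are in $I$, then $y_i$ satisfies $\alpha_{i'}$ by Lemma \ref{basic}.(i), so $y_i\neq y_{i'}$. Hence the poset is infinite.
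\end{proof}

We are now in a position to prove the main theorems. Let $U$, $K$, and $(\pi_n)_{n\in\omega}$ be as in Lemma \ref{universal}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi$ be the conjunction of the axioms of $L_U$. By Lemma \ref{universal} and Corollary \ref{words},
\[
n\in K\iff\psi_{\pi_n}\in\ipc+\varphi.
\]
The formulas $\psi_{\pi_n}$ contain only $p$ and $q$, and can be computed from $n$. As $\ipc+\varphi$ is recursively enumerable, its two-variable fragment is $\Sigma^0_1$-complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{properties}]
Given a tile set $T$, consider the tile set $T\times U$, whose relations are defined componentwise. Its tilings are exactly the pairs of a tiling by $T$ and a tiling by $U$. Let $\varphi_T$ be the conjunction of the axioms of $L_{T\times U}$.

If $T$ does not tile $\ZZ^2$, then neither does $T\times U$. So condition (i) follows from Proposition \ref{fmp} and Lemma \ref{theta}.

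Suppose that $T$ tiles $\ZZ^2$. Since $K\neq\omega$, so does $U$, and hence so does $T\times U$. By Proposition \ref{fmp}, the logic $\ipc+\varphi_T$ omits $\theta$ and lacks the FMP. To see that it is undecidable, let $\Pi_n$ be the finite set of words over $T\times U$ whose second projection is $\pi_n$. If $n\in K$, no word in $\Pi_n$ begins a tiling of $\omega^2$. If $n\notin K$, some word in $\Pi_n$ begins a tiling of $\ZZ^2$. By Corollary \ref{words},
\[
n\in K\iff\psi_\pi\in\ipc+\varphi_T\text{ for all }\pi\in\Pi_n.
\]
This proves condition (ii). The last part of the statement follows from Theorem \ref{berger}.
\end{proof}

\begin{Remark}\label{sharp}
Theorem \ref{main} is optimal in both respects. By Sobolev's theorem \cite{Sobolev}, the logic $\ipc+\varphi$ is decidable whenever $\varphi$ has one variable. Furthermore, the one-variable fragment of every intermediate logic is decidable. Indeed, this fragment is a filter of the Rieger--Nishimura lattice, and all such filters are principal, because the lattice has no infinite descending chain. So the fragment has the form $\{\psi(p) : \chi\to\psi\in\ipc\}$ for a fixed formula $\chi$.
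\end{Remark}

Our countermodels validate the axioms under all valuations. Consequently, the result survives the addition of co-implication, that is, the passage to the bi-intuitionistic calculus $\bipc$.

\begin{Corollary}
For the formula $\varphi(p,q)$ of Theorem \ref{main}, the bi-intermediate logic $\bipc+\varphi$ is undecidable.
\end{Corollary}

\begin{proof}
If $n\in K$, then $\psi_{\pi_n}$ belongs to $\ipc+\varphi$, and hence to $\bipc+\varphi$. If $n\notin K$, then $\psi_{\pi_n}$ is refuted in a poset that validates $\varphi$, by Corollary \ref{words}.(i) and Proposition \ref{sound}. This poset validates $\bipc+\varphi$, by the soundness of the Kripke semantics for $\bipc$ \cite{Rauszer}. Therefore, $n\in K$ iff $\psi_{\pi_n}\in\bipc+\varphi$.
\end{proof}

\end{document}
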